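\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\too}{\longrightarrow}
\newcommand{\pd}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Commutative and noncommutative Weil conjectures]{A direct proof of the equivalence between the commutative and noncommutative Weil conjectures}
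\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that a smooth proper scheme over a finite field satisfies the Weil conjecture if and only if its dg category of perfect complexes satisfies Kontsevich's noncommutative Weil conjecture. His proof quotes the comparison between topological periodic cyclic homology and crystalline cohomology. We prove the equivalence, and the comparison with it, starting from the topological Hochschild homology of perfect rings and of group rings and from classical facts about crystalline cohomology. The argument uses no de Rham--Witt complex, derived de Rham cohomology, quasisyntomic site or Adams operations. It is independent of Deligne's theorem and works for every prime.
\end{abstract}

\maketitle

\section{Statement of results}

Fix a prime $p$ and a power $q=p^r$, and put $k:=\bbF_q$ and $K:=W(k)_{1/p}$. Call an endomorphism of a finite-dimensional $K$-vector space {\em pure of weight $w$} if each of its eigenvalues is algebraic over $\bbQ$ and has modulus $q^{w/2}$ in every complex embedding.

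Let $X$ be a smooth proper $k$-scheme of dimension $d$. Its $q$-power Frobenius $\Fr$ induces an automorphism $\Fr^w$ of $H^w_\crys(X):=H^w_\crys(X/W(k))_{1/p}$. In this language, Weil's conjecture reads:

\smallskip
{\it Conjecture $\mathrm{W}(X)$: For $0\le w\le 2d$, the operator $\Fr^w$ is pure of weight $w$.}
\smallskip

Let $\cA$ be a smooth proper $k$-linear dg category. The cyclotomic structure of $THH(\cA)$ provides two maps $\can,\varphi\colon TC^-(\cA)\to TP(\cA)$, and $\can$ becomes invertible once $p$ is inverted. This gives $K$-linear operators
\[
\Phi_n:=(\varphi\circ\can^{-1})^r\colon TP_n(\cA)_{1/p}\too TP_n(\cA)_{1/p}\,,\qquad n\in\bbZ\,.
\]
Put $\mathrm{F}_0:=\Phi_0$ and $\mathrm{F}_1:=q\Phi_1$; the factor $q$ is explained in Remark \ref{rk:grading}. The following conjecture goes back to Kontsevich and was formulated by Tabuada in \cite{Tabuada}:

\smallskip
{\it Conjecture $\mathrm{W}_{\mathrm{nc}}(\cA)$: The operator $\mathrm{F}_0$ is pure of weight $0$ and the operator $\mathrm{F}_1$ is pure of weight $1$.}
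\smallskip

Our purpose is to give a simpler proof of the main theorem of that article:

\begin{theorem}[{\cite[Thm.~1.5]{Tabuada}}]\label{thm:main}
For every smooth proper $k$-scheme $X$, the conjectures $\mathrm{W}_{\mathrm{nc}}(\perf(X))$ and $\mathrm{W}(X)$ are equivalent.
\end{theorem}

All the difficulty lies in the next statement. It is quoted in \cite[\S7]{Tabuada} from the work of Scholze and Hesselholt, and it is proved below.

\begin{theorem}\label{thm:comparison}
For every smooth proper $k$-scheme $X$ and every $n\in\bbZ$, there is an isomorphism of $K$-vector spaces with an operator:
\[
\big(TP_n(\perf(X))_{1/p},\,\Phi_n\big)\;\simeq\bigoplus_{w\equiv n\ (\mathrm{mod}\ 2)}\big(H^w_\crys(X),\,q^{-\frac{n+w}{2}}\Fr^w\big)\,.
\]
\end{theorem}

The proof has three steps. Locally on $X$, the \v{C}ech nerve of the perfection of $X$ consists of group rings, and the ring $TP_0$ of such a group ring can be read off from one component of a free loop space (\S\ref{sec:group}). The resulting cosimplicial ring is then compared with Berthelot's \v{C}ech--Alexander complex, by matching two explicit bases (\S\ref{sec:smooth}). Finally, the descent spectral sequence degenerates because the cyclotomic and the geometric Frobenius differ by a different power of $q$ on each row (\S\ref{sec:comparison}).

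\begin{remark}[Grading convention]\label{rk:grading}
We grade homologically. As in \cite[\S6.1]{Tabuada}, the periodicity class $v$ has degree $-2$ and $\Phi_{n-2}(vx)=qv\,\Phi_n(x)$. Thus $\mathrm{F}_1$ is $\Phi_{-1}$, transported to degree $1$ by periodicity. This is the normalization required by the formula $\mathrm{F}_1=\bigoplus_w q^{-(w-1)/2}\Fr^w$ of \cite[\S7]{Tabuada}, although the factor $q$ does not appear in the definition given there. It cannot be omitted: by Theorem \ref{thm:comparison}, the operator $\Phi_1$ of an elliptic curve is pure of weight $-1$.
\end{remark}

\begin{remark}[Related work]
We know of two earlier routes to Theorem \ref{thm:comparison}. The first is that of Bhatt--Morrow--Scholze \cite{BMS}; see also Mathew's account \cite{Mathew}. It passes through flat descent for the cotangent complex, the comparison of periodic cyclic homology with derived de Rham cohomology, and the structure of $A_\crys$ and of the derived de Rham--Witt complex of quasiregular semiperfect rings. Scholze's argument for degeneration, written up by Elmanto \cite{Elmanto}, then uses Adams operations. The second route, due to Hesselholt \cite{Hesselholt} and Antieau--Nikolaus \cite{AN}, starts from the identification of $TR_\ast$ with the de Rham--Witt complex \cite{Curves}; in \cite{AN} the degeneration is deduced from the first route.

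Our proof is closest to \cite{BMS} and borrows three ideas from it: to descend to semiperfect rings, whose $TP$ is even; to obtain divided powers from the map $\bbZ\to THH(\bbF_p)$ and the ring $\bbF_p[\bbQ_p/\bbZ_p]$; and to identify the cyclotomic Frobenius by density. Propositions \ref{prop:group}, \ref{prop:descent} and \ref{prop:crys} are special cases of results of \cite[\S3 and \S8]{BMS}. The relation between the two Frobenius operators and the weight is due to Hesselholt \cite{Hesselholt}, and the use of a retraction in Proposition \ref{prop:descent} is a standard device of descent theory (see \cite[\S3]{Galois}). What we contribute are the three shortcuts described above. They replace, respectively, derived de Rham cohomology, the theory of $A_\crys$ and of the de Rham--Witt complex, and the Adams operations.
\end{remark}

\section{Preliminaries}

This section lists the results that we use without proof. Rings are commutative, $\bbT$ is the circle group, and ``PD'' stands for ``divided power''. We write $C\pd{Y_1,\dots,Y_m}$ for the ring of formal series $\sum_a c_aY^{[a]}$ with coefficients in $C$. Here $a=(a_1,\dots,a_m)$ is a multi-index, and $Y^{[a]}=\prod_h Y_h^{[a_h]}$ has order $|a|:=\sum_h a_h$.

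\subsection{Topological Hochschild homology}
We follow \cite{NS}. For an $\bbF_p$-algebra $S$, we have natural ring maps $\can$ and $\varphi$ from $TC^-(S)=THH(S)^{h\bbT}$ to $TP(S)=THH(S)^{t\bbT}$. The fiber of $\can$ is $\Sigma\, THH(S)_{h\bbT}$. Hence $\can$ is an isomorphism in degrees $\le0$, and we use it to identify $TC^-_n(S)$ with $TP_n(S)$ for $n\le 0$. In particular, $\varphi$ is an endomorphism of the ring $TP_0(S)$.

\begin{itemize}
\item[(T1)] {\em Zariski descent} \cite{BM}. The cyclotomic spectrum $THH(\perf(U))$ satisfies descent for finite open covers of a noetherian separated scheme $U$. It agrees with $THH(R)$ when $U=\Spec(R)$.

\item[(T2)] {\em Perfect rings} (\cite[\S IV.4]{NS} for $\bbF_p$, and \cite[\S6.1--6.2]{BMS} in general). For a perfect $\bbF_p$-algebra $Q$ we have, naturally in $Q$,
\[
THH_\ast(Q)=Q[u]\,,\qquad TC^-_\ast(Q)=W(Q)[u,v]/(uv-p)\,,
\]
with $|u|=2$ and $|v|=-2$. The class $v$ is invertible in $TP_\ast(Q)$. The map $\varphi$ is the Witt vector Frobenius on $W(Q)$, and $\varphi(v)=pv$. There is a $\bbT$-equivariant $E_\infty$-map $\bbZ\to THH(\bbF_p)$, with trivial action on $\bbZ$, and $v$ is the image of a generator of $\pi_{-2}\bbZ^{h\bbT}=H^2(B\bbT;\bbZ)$.

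\item[(T3)] {\em Group rings} \cite[\S IV.3]{NS}. For a ring $P$ and an abelian group $H$, there is a natural equivariant equivalence $THH(P[H])\simeq THH(P)\otimes\Sigma^\infty_+LBH$ of $E_\infty$-rings. Here $\bbT$ acts on the free loop space $LBH$ by rotation.
\end{itemize}

\subsection{Crystalline cohomology}
The following facts are classical \cite{Berthelot,BO}.

\begin{itemize}
\item[(C1)] The functor $R\Gamma_\crys(-/W(k))$ satisfies Zariski descent. On a smooth $k$-algebra $R$ it is derived $p$-complete, with derived reduction $R\Gamma_\crys(R/k)$ modulo $p$. If $X$ is smooth and proper of dimension $d$, the modules $H^w_\crys(X/W(k))$ are finitely generated and vanish unless $0\le w\le 2d$, and $\Fr$ acts bijectively on them after inverting $p$.

\item[(C2)] {\em The filtered Poincar\'e lemma} (\cite[Ch.~V, \S1--2]{Berthelot}, \cite[\S5 and Thm.~7.2]{BO}). Let $R$ be a smooth $k$-algebra of dimension $d$. Let $D^s$ be the PD envelope of the multiplication map $R^{\otimes_k(s+1)}\to R$, filtered by the PD powers $\mathrm{Fil}^iD^s$ of the kernel of $D^s\to R$. Then evaluation gives an equivalence $R\Gamma_\crys(R/k)\simeq\Tot D^\bullet$, and $\Tot\mathrm{Fil}^iD^\bullet\simeq\Omega^{\ge i}_{R/k}$. In particular, $\mathrm{Fil}^iD^\bullet$ is acyclic for $i>d$.
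\end{itemize}

\section{Topological periodic cyclic homology of group rings}\label{sec:group}

Consider the additive groups $\Lambda:=\bbZ[1/p]$ and $G:=\Lambda/\bbZ$. Write $t^\lambda\in\bbF_p[\Lambda]$ for the basis element attached to $\lambda\in\Lambda$. The ring $\bbF_p[\Lambda]$ is perfect, so (T2) gives a ring map $W(\bbF_p[\Lambda])\to TC_0^-(\bbF_p[G])$.

\begin{lemma}\label{lem:loop}
There exist a lift $y\in W(\bbF_p[\Lambda])$ of $t-1$ and classes $e_i\in TC^-_{2i}(\bbF_p[G])$, $i\ge0$, with the following properties:
\begin{itemize}
\item[(i)] We have $y^i=i!\,v^ie_i$ in $TC^-_0(\bbF_p[G])$.
\item[(ii)] For every perfect $\bbF_p$-algebra $P$ and every $m\ge0$, the images of the external products $e_{a_1}\times\cdots\times e_{a_m}$ form a basis of $THH_\ast(P[G^m])$ over $P[G^m][u]$.
\end{itemize}
\end{lemma}

\begin{proof}
For a space $Y$, let $C(Y)$ be the $p$-completion of $\bbZ\otimes\Sigma^\infty_+Y$. By (T2) and (T3), there are equivariant ring maps $C(LBH)\to THH(\bbF_p[H])$, natural in $H$. The constant loops identify $BG$, with the trivial action, with the component $L_0BG$ of null-homotopic loops. Put $A:=C(BG)\simeq C(L_0BG)$. The inclusion $G\subset\mathbb{R}/\bbZ$ induces a mod $p$ homology equivalence $BG\to\mathbb{CP}^\infty$. Hence $\pi_\ast A$ is the PD algebra over $\bbZ_p$ on a class $\beta$ of degree $2$, and
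\[
\pi_0A^{h\bbT}=\bbZ_p\pd{\ell}\,,\qquad \ell^{[i]}:=v^i\beta^{[i]}\,.
\]

Let $Y\subset LB\Lambda$ be the component of the loops of class $1\in\Lambda$. It is a $K(\Lambda,1)$, so it has the mod $p$ homology of a point, and $C(Y)\to C(\ast)=\bbZ_p$ is an equivariant equivalence. The projection $\Lambda\to G$ sends $Y$ into $L_0BG$. We obtain a commutative square of equivariant maps
\[
\begin{array}{ccc}
\bbZ_p\simeq C(Y)&\too&THH(\bbF_p[\Lambda])\\[2pt]
{\scriptstyle f}\big\downarrow&&\big\downarrow\\[2pt]
A&\too&THH(\bbF_p[G])\,.
\end{array}
\]
Apply $\pi_0(-)^{h\bbT}$. The top map sends $1$ to a lift of $t\in THH_0(\bbF_p[\Lambda])$, which we call $1+y$. The left map sends $1$ to a series $\sum_ic_i\ell^{[i]}$. By construction, $c_i\beta^{[i]}$ is the image of the generator of $H_{2i}(B\bbT;\bbZ_p)$ dual to $v^i$ under the map adjoint to $f$:
\[
C(B\bbT)\simeq C(Y_{h\bbT})\too C(BG)\,.
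\]
In the fibration $Y\to Y_{h\bbT}\to B\bbT$, the boundary map $\pi_2B\bbT\to\pi_1Y=\Lambda$ sends a generator to the class of a $\bbT$-orbit, which is $\pm1$. Hence $Y_{h\bbT}$ is a $K(\Lambda/\bbZ,1)$, and $Y_{h\bbT}\to BG$ is an equivalence. It follows that $c_0=1$ and that $c_1$ is a unit.

The $i$-th divided power of the series $c_1\ell+c_2\ell^{[2]}+\cdots$ equals $c_1^i\ell^{[i]}$ plus terms of higher order. It is therefore $v^i$ times a class in $\pi_{2i}A^{h\bbT}$ lifting $c_1^i\beta^{[i]}$. Let $e_i$ be the image of this class in $TC^-_{2i}(\bbF_p[G])$. Then (i) holds.

For (ii), forget the circle action, so that $LBG\simeq G\times BG$. The cofiber of $\bbZ\otimes\Sigma_+^\infty BG\to A$ is a $\bbZ[1/p]$-module, so it vanishes after tensoring with $THH(P)$. Hence (T3) gives
\[
THH(P[G^m])\simeq\big(THH(P)\otimes\Sigma^\infty_+G^m\big)\otimes_\bbZ A^{\otimes_\bbZ m}\,.
\]
Since $\pi_\ast A$ is flat over $\bbZ$, the homotopy of this spectrum is free over $P[G^m][u]$ on the products $\beta^{[a_1]}\times\cdots\times\beta^{[a_m]}$. As $c_1$ is a unit, (ii) follows.
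\end{proof}

Let $P$ be a perfect $\bbF_p$-algebra. Put $S:=P[G^m]$, $Q:=P[\Lambda^m]$ and $B:=TP_0(S)$, and filter $B$ by the ideals $N^i:=v^i\,TC^-_{2i}(S)$. The ring $Q$ is perfect, so $B$ is a $W(Q)$-algebra. Let $y_1,\dots,y_m\in W(Q)$ be the $m$ copies of $y$, and put
\[
y^{[a]}:=v^{|a|}\,(e_{a_1}\times\cdots\times e_{a_m})\in N^{|a|}\,.
\]
By Lemma \ref{lem:loop}(i), we have $a_1!\cdots a_m!\,y^{[a]}=y_1^{a_1}\cdots y_m^{a_m}$ in $B$.

\begin{proposition}\label{prop:group}
With these notations, the following holds:
\begin{itemize}
\item[(i)] We have $TP_\ast(S)=B[v^{\pm1}]$ and $B/N^1=S$. The ring $B$ is torsion-free and $p$-adically complete.
\item[(ii)] The ring $\bar B:=B/p$ is complete for the image filtration $\bar N^i$, and $\gr^i\bar B$ is the free $S$-module on the $y^{[a]}$ with $|a|=i$.
\item[(iii)] The ideal $N^1$ is a PD ideal, and the $i$-th PD power of $\bar N^1$ lies in $\bar N^i$.
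\item[(iv)] The endomorphism $\varphi$ of $B$ is the one induced by the $p$-power map of $S$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:loop}(ii), $THH_\ast(S)$ is concentrated in even degrees, so the homotopy fixed point spectral sequence collapses. Thus $TC^-_\ast(S)$ is even, and so is the $2$-periodic ring $TP_\ast(S)$. Moreover, $B$ is complete for the filtration $N^i$, with $\gr^iB=v^i\,THH_{2i}(S)$. Since $uv=p$, Lemma \ref{lem:loop}(ii) says that
\begin{equation}\label{eq:basis}
\gr^iB\ \text{ is the free $S$-module on the }\ p^jy^{[a]}\ \text{ with }\ j+|a|=i\,.
\end{equation}
In particular, multiplication by $p$ is injective from $\gr^{i-1}B$ to $\gr^iB$. So we have exact sequences
\[
0\too B/N^{i-1}\stackrel{p}{\too}B/N^i\too\bar B/\bar N^i\too0\,.
\]
These sequences and their limit over $i$ give (ii), and show that the $\bbZ_p$-algebra $B$ is torsion-free. It is $p$-adically complete because it is complete for the $N^i$ and $p^iB\subset N^i$. This proves (i).

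Consider the ring map $\theta\colon W(Q)\pd{Y_1,\dots,Y_m}\to B$ given by $\sum w_aY^{[a]}\mapsto\sum w_ay^{[a]}$. The map $W(Q)\to S$ is surjective. Hence \eqref{eq:basis} and successive approximation show that $N^i$ is the image of the set of series such that $p^{i-|a|}$ divides $w_a$ whenever $|a|<i$. In particular, $\theta$ is surjective, and $N^1$ is the image of the PD ideal of series with constant term divisible by $p$. So $N^1$ is a PD ideal. Likewise, $\bar N^i$ is the image of the series of order $\ge i$. Since the $j$-th divided power of a series of order $\ge1$ has order $\ge j$, we obtain (iii).

By (T2) and naturality, the two endomorphisms in (iv) agree on the image of $W(Q)$. Since $B$ is torsion-free, they also agree on the $y^{[a]}$, and hence on a dense subring. Both preserve $N^i$. For the map induced by the $p$-power map this is clear, and $\varphi(N^i)\subset p^iB\subset N^i$ because $\varphi(v)=pv$. So they are equal.
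\end{proof}

\section{Topological periodic cyclic homology of smooth algebras}\label{sec:smooth}

Call a $k$-algebra $R$ {\em small} if there is an \'etale map $k[x_1^{\pm1},\dots,x_d^{\pm1}]\to R$ for some $d$. Let $P$ be the perfection of $R$, that is, the colimit of $R$ along its $p$-power map. Put
\[
S^s:=P^{\otimes_R(s+1)}\,,\qquad B^s:=TP_0(S^s)\,,\qquad s\ge 0\,.
\]
The cosimplicial rings $S^\bullet=S^\bullet(R)$ and $B^\bullet$ are functorial in $R$; the coordinates serve only to describe them.

The relative Frobenius of an \'etale map is invertible, so $P=R\otimes_{k[\bbZ^d]}k[\Lambda^d]$. This has two consequences. First, $P$ is a free $R$-module with a basis containing $1$, namely the monomials in the $x_h$ with exponents in $\Lambda\cap[0,1)$. Second, let $x_{h,j}$ be the copy of $x_h$ in the $j$-th tensor factor, $0\le j\le s$. Then we have an isomorphism of algebras over the $0$-th factor:
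\begin{equation}\label{eq:nerve}
P[G^{ds}]\stackrel{\simeq}{\too}S^s\,,\qquad t_{h,j}^\lambda\mapsto(x_{h,j}/x_{h,0})^\lambda\qquad(1\le h\le d,\ 1\le j\le s)\,.
\end{equation}
Hence Proposition \ref{prop:group} applies to every $S^s$.

\begin{proposition}\label{prop:descent}
If $R$ is small, then $TP(R)\to\Tot TP(S^\bullet)$ is an equivalence.
\end{proposition}

\begin{proof}
Since $P$ is flat over $R$, the ring $THH(S^s)$ is the $(s+1)$-fold tensor power of $THH(P)$ over $THH(R)$. Call a $\bbT$-equivariant $THH(R)$-module $M$ {\em good} if
\[
M^{t\bbT}\too\Tot\big((M\otimes_{THH(R)}THH(S^\bullet))^{t\bbT}\big)
\]
is an equivalence. Good modules are closed under shifts, extensions and retracts. Every equivariant $THH(P)$-module is good, because its augmented cosimplicial object is split.

An equivariant module $M$ concentrated in degree $0$ is just an ordinary $R$-module. It is a retract of $P\otimes_RM$, which is a $THH(P)$-module through $THH(P)\to P$. So $M$ is good. By induction, all the truncations $\tau_{\le j}THH(R)$ are good. Finally, the map
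\[
THH(S^s)\too\tau_{\le j}THH(R)\otimes_{THH(R)}THH(S^s)
\]
has $(j+1)$-connective fiber, and the same holds with $R$ in place of $S^s$. The Tate construction commutes with the limits of such towers, because $(-)^{h\bbT}$ preserves limits and $(-)_{h\bbT}$ preserves connectivity. Hence $THH(R)$ is good.
\end{proof}

By Proposition \ref{prop:group}(iii), each surjection $B^s/p^\nu\to S^s$, $\nu\ge1$, is a PD thickening of an $R$-algebra. It is therefore an object of the big crystalline site of $R$ over $W(k)/p^\nu$. Since the rings $B^s$ are torsion-free, the divided powers are compatible with those of $pW(k)$, with the cosimplicial structure and with maps of small algebras. Evaluating on these objects and passing to the limit over $\nu$, we get a $W(k)$-linear map, natural in $R$:
\[
\alpha\colon R\Gamma_\crys(R/W(k))\too\Tot B^\bullet\,.
\]

\begin{proposition}\label{prop:crys}
If $R$ is small, then $\alpha$ is an equivalence.
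\end{proposition}

\begin{proof}
Both sides are derived $p$-complete, so we may reduce modulo $p$. The map $R\to P=\bar B^0$ extends uniquely to a map of cosimplicial $k$-algebras $R^{\otimes_k(\bullet+1)}\to\bar B^\bullet$. By the universal property of PD envelopes, it extends further to a map of cosimplicial PD thickenings $\gamma\colon D^\bullet\to\bar B^\bullet$ over $R\to S^\bullet$. Evaluation on $\bar B^\bullet$ is evaluation on $D^\bullet$ followed by $\gamma$. By (C1) and (C2), it thus suffices to show that $\gamma$ is a quasi-isomorphism.

By Proposition \ref{prop:group}(iii), $\gamma$ sends $\mathrm{Fil}^i$ into $\bar N^i$. The elements $z_{h,j}:=x_{h,j}/x_{h,0}-1$ form a regular sequence which generates the ideal of the diagonal in a neighborhood of the diagonal. Hence $\gr^iD^s$ is the free $R$-module on the PD monomials $z^{[a]}$ with $|a|=i$.

We claim that $\gamma(z_{h,j})=y_{h,j}$. Put $Q:=P[\Lambda^{ds}]$ and $Q':=P^{\otimes_k(s+1)}$. The formula \eqref{eq:nerve} factors the map $Q\to S^s$ through $Q'$. Both $Q$ and $Q'$ are perfect, so the functor $TP_0(-)/p$ yields maps $Q\to Q'\to\bar B^s$. The $s+1$ structure maps $P\to S^s$ factor through $Q'$, so $Q'\to \bar B^s$ agrees with $\gamma$ on $R^{\otimes_k(s+1)}$. Now $y_{h,j}$ reduces to $t_{h,j}-1$ in $Q$, and the image of this element in $Q'$ is $z_{h,j}$. This proves the claim.

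It follows that $\gamma(z^{[a]})=y^{[a]}$. By Proposition \ref{prop:group}(ii), $\gamma$ therefore induces isomorphisms, compatible with the cosimplicial structure:
\[
S^s\otimes_R\gr^iD^s\stackrel{\simeq}{\too}\gr^i\bar B^s\,.
\]
For every $R$-module $M$, the map $M\to S^\bullet\otimes_RM$ is a quasi-isomorphism, because $R\to P$ is faithfully flat. Apply this to each $M=\gr^iD^s$. The Eilenberg--Zilber theorem then shows that $\gr^i\gamma$ is a quasi-isomorphism. Hence so is $D^\bullet/\mathrm{Fil}^i\to\bar B^\bullet/\bar N^i$ for every $i$. Now take the homotopy limit over $i$. The source gives $D^\bullet$, since $\mathrm{Fil}^iD^\bullet$ is acyclic for $i>d$. The target gives $\bar B^\bullet$, by Proposition \ref{prop:group}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:comparison}}\label{sec:comparison}

Write $TP(X)$ for $TP(\perf(X))$, and likewise for $TC^-$. Every point of $X$ has an affine neighborhood with \'etale coordinates. Adding $1$ to the coordinates that vanish at the point, and shrinking, we may assume that they are all units. So $X$ has a finite open cover by spectra of small algebras. Since $X$ is separated, the intersection indexed by a non-empty set $I$ of members of the cover is again the spectrum of a small algebra $R_I$. For a functor $E$ from $k$-algebras to spectra, put
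\[
E\langle X\rangle:=\holim_{I,\,s}E\big(S^s(R_I)\big)\,.
\]
The $q$-power maps induce an endomorphism $\Fr$ of $E\langle X\rangle$. By (T1), (C1), and Propositions \ref{prop:descent} and \ref{prop:crys}, we have equivalences
\[
TP\langle X\rangle\simeq TP(X)\,,\qquad TP_0\langle X\rangle\simeq R\Gamma_\crys(X/W(k))\,.
\]
The second one commutes with $\Fr$, because $\alpha$ is natural.

\subsection*{The spectral sequence}
By Proposition \ref{prop:group}(i), the spectral sequence of the homotopy limit $TP\langle X\rangle$ vanishes in odd rows, and its even rows are
\begin{equation}\label{eq:ss}
E_2^{w,-2j}=H^w_\crys(X/W(k))\cdot v^j\ \Longrightarrow\ TP_{-2j-w}(X)\,.
\end{equation}
It is $W(k)$-linear. It is concentrated in the columns $0\le w\le2d$, so it converges strongly, with a finite filtration; see \cite[IX.5 and XI.7]{BK}. The same applies to $T:=(\tau_{\le0}TP)\langle X\rangle$, whose $E_2$-page consists of the rows $j\ge0$ of \eqref{eq:ss}, and to $(\tau_{\ge2}TP)\langle X\rangle$, whose $E_2$-page consists of the other rows. The latter spectrum thus has no homotopy in degrees $<2-2d$. Hence the truncation map $\rho\colon TP(X)\to T$ is an isomorphism on $\pi_n$ for $n\le-2d$.

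Since $\Phi_{n-2}(vx)=qv\,\Phi_n(x)$, the statements of the theorem for $n$ and for $n-2$ are equivalent. So we may assume that $n\le-2d$, and work with $T$ and its spectral sequence.

\subsection*{The two Frobenius operators}
The map $\tau_{\le0}(\can)$ is invertible, so $\psi:=\tau_{\le0}(\varphi)\circ\tau_{\le0}(\can)^{-1}$ is a natural endomorphism of the functor $\tau_{\le0}TP$. It acts on $T$ and on its spectral sequence, and it commutes with $\Fr$. By naturality, $\rho\circ\varphi=\psi\circ\rho\circ\can$ on $TC^-(X)$. Hence $\rho$ identifies $\Phi_n$ with the action of $\psi^r$ on $\pi_n(T)_{1/p}$. We have $\varphi(v)=pv$ and $\Fr(v)=v$, and Proposition \ref{prop:group}(iv) gives $\varphi^r=\Fr$ on each ring $TP_0(S^s(R_I))$. Therefore
\begin{equation}\label{eq:rows}
\psi^r=q^j\,\Fr\qquad\text{on the row }E_2^{\ast,-2j}\,,
\end{equation}
and the same holds on all later pages.

\subsection*{Degeneration}
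Invert $p$. By (C1), $\Fr$ is bijective on the $E_2$-page, hence on every page and on the abutment. The operator $\psi^r\circ\Fr^{-1}$ commutes with the differentials. By \eqref{eq:rows}, it acts on the row indexed by $j$ as the scalar $q^j$. Every differential joins two distinct rows, so every differential vanishes.

Consequently, $\pi_n(T)_{1/p}$ has a finite filtration, stable under $\psi^r$ and $\Fr$, with graded pieces $H^w_\crys(X)\cdot v^j$. Here $w\equiv n\pmod 2$ and $j=-\frac{n+w}{2}$; all such $w$ between $0$ and $2d$ occur, because $n\le-2d$. The operator $\psi^r\circ\Fr^{-1}$ acts on these pieces by pairwise distinct scalars, so its eigenspaces split the filtration. They are stable under $\psi^r$, which acts on the $w$-th piece as $q^{-\frac{n+w}{2}}\Fr^w$ by \eqref{eq:rows}. This proves Theorem \ref{thm:comparison}. \qed

\section{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:comparison} with $n=0$ and $n=1$. Since $\mathrm{F}_0=\Phi_0$ and $\mathrm{F}_1=q\Phi_1$, we get
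\[
\mathrm{F}_0\simeq\bigoplus_{w\ \mathrm{even}}q^{-\frac w2}\Fr^w\,,\qquad\mathrm{F}_1\simeq\bigoplus_{w\ \mathrm{odd}}q^{-\frac{w-1}2}\Fr^w\,.
\]
A direct sum is pure of a given weight if and only if each summand is. For an integer $i$, the number $q^{-i}$ is rational, so $q^{-i}\Fr^w$ is pure of weight $w-2i$ if and only if $\Fr^w$ is pure of weight $w$. Taking $i=\lfloor w/2\rfloor$, we see that $\mathrm{F}_0$ and $\mathrm{F}_1$ are pure of weights $0$ and $1$ exactly when every $\Fr^w$ is pure of weight $w$. That is, $\mathrm{W}_{\mathrm{nc}}(\perf(X))\Leftrightarrow\mathrm{W}(X)$. \qed

\end{document}
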